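\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}

\title{The Quantum Query Complexity of Singularity Testing\\ with Matrix-Vector Products over the Binary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We show that the number of quantum matrix-vector queries needed to decide whether an $n\times n$ matrix over $\F_2$ is invertible is $(2/\sqrt{11}+o(1))n$, or about $0.603\,n$. The same holds for Simon's problem for linear functions. Thus quantum algorithms save a constant fraction of the $n-O(1)$ queries needed classically, and the polynomial method, which cannot go past $n/2$, is not tight for this problem.
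\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Quantum query complexity} measures how often a quantum algorithm must consult its input; see, e.g., \cite{BBCMW,BW}.
In this paper the input is a matrix $M$, and a query returns the product $Mx$ with a vector $x$.
(The model is defined in Section~\ref{sec:prelim}.)
Sun, Woodruff, Yang, and Zhang \cite{SWYZ} studied such queries classically.
A basic task is to decide whether an $n\times n$ matrix is invertible, for which $n$ queries trivially suffice.
Over $\F_2$, and with the promise that the kernel has dimension at most one, this is Simon's problem \cite{Simon} restricted to linear functions.

Koiran, Nesme, and Portier \cite{KNP} proved that Simon's problem requires $\Omega(n)$ quantum queries, and van Apeldoorn and Gribling \cite{AG} extended this to linear functions.
Childs, Hung, and Li \cite{CHL} then obtained $\Omega(n)$ bounds for the determinant, the rank, the trace, and linear systems over finite fields, and asked which further problems admit a quantum speedup in this model.
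Real matrices were treated recently by Childs \cite{Childs} and by Augustino et al.\ \cite{ACF}, who showed that the determinant requires $n/2$ queries.
These bounds rest on the fact that the acceptance probability of a $t$-query algorithm involves only frequencies of rank at most $2t$.
This says nothing once $t\geqslant n/2$.
It therefore remained open whether singularity can be tested with $n/2$ queries, or indeed with substantially fewer than $n$.
For comparison, $n$ unknown bits can be learned with $n/2+O(\sqrt n)$ queries \cite{vanDam}.

We settle this question over $\F_2$.
Theorem~\ref{main} in Section~\ref{sec:prelim} says that the complexity is $(2/\sqrt{11}+o(1))n$, with or without the promise, for every fixed error probability in $(1/4,1/2)$, and in particular for the usual value $1/3$.
The constant arises as follows.
After symmetrization, the state of an algorithm is labelled by a Young diagram, which starts as a single row of length $n$.
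Singular matrices become visible when the second row catches up with the first.
For large diagrams a query acts as a reflection of $\mathbb{R}^3$, and the resulting quantum walk closes the gap between the two rows with maximal speed $\sqrt{11}/2$.

Several ingredients have precedents.
We follow the state on the Fourier side, as does Zhandry \cite{Zhandry}, and we use an exponential progress measure in the manner of \cite{ASW,Spalek}.
Copeland and Pommersheim \cite{CP} used Young diagrams to count queries to permutation oracles.
Our computations with contents of boxes are of the Jucys--Murphy type; cf.~\cite{OV}.
The algorithm reuses one wave packet for many steps, which is the idea behind \AA berg's catalytic coherence \cite{Aberg}.

Section~\ref{sec:prelim} fixes the model and collects facts about the general linear groups.
The lower bound is proved in Section~\ref{sec:lower}.
Section~\ref{sec:background} contains further preparation, namely an exact formula for the action of a query on matrices of a given rank.
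We use it in Section~\ref{sec:singular} to control singular inputs, and in Section~\ref{sec:algorithm} to construct the algorithm.

\section{Matrix-vector queries, the main theorem, and the general linear groups}\label{sec:prelim}

All vectors and matrices that serve as inputs are over $\F=\F_2$.
A \emph{query} to an $m\times n$ matrix $M$ is the unitary $\ket{x,z}\mapsto\ket{x,z+Mx}$.
Conjugating the second register by the Hadamard transform gives the equivalent form
\[
\ket{x,y}\mapsto(-1)^{y^\tp Mx}\ket{x,y},\qquad x\in\F^n,\ y\in\F^m,
\]
which we use throughout.
An algorithm alternates queries with arbitrary operations independent of $M$, and finally accepts or rejects.
Let $Q_\varepsilon(n)$ be the least number of queries with which invertibility of every $n\times n$ matrix can be decided with error probability at most $\varepsilon$.
Set
\[
\gamma=\frac{\sqrt{11}}{2}.
\]

\begin{Theorem}\label{main}
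Fix $\alpha>0$, and consider $n\times n$ matrices with $n\to\infty$.
\begin{enumerate}
\item[$(i)$] Suppose that $\alpha<1/\gamma$. For any algorithms with at most $\alpha n$ queries, the mean acceptance probabilities $p_k$ on the matrices of corank $k$ satisfy $p_k-p_0\to0$ for every fixed $k$.
\item[$(ii)$] Suppose that $\alpha>1/\gamma$. There is an algorithm with at most $\alpha n$ queries which accepts every invertible matrix with probability $1-o(1)$, and every singular matrix with probability at most $1/3+o(1)$.
\end{enumerate}
Consequently, $Q_\varepsilon(n)=(2/\sqrt{11}+o(1))n$ for every fixed $\varepsilon\in(1/4,1/2)$, and the same holds under the promise that the corank is at most one.
\end{Theorem}

For the last assertion, we keep an acceptance in $(ii)$ only with probability $3/4$, which makes both errors at most $1/4+o(1)$.

Let $G_n=\mathrm{GL}_n(\F)$.
We use the classification of its irreducible representations \cite{Green}; see also \cite[Chapter~IV]{Macdonald} and \cite{Zelevinsky}.
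An irreducible representation $\pi$, with space $V_\pi$ and degree $d_\pi$, is given by one partition for each cuspidal representation.
Let $(\pi_1,\pi_2,\dots)$ be the partition that belongs to the trivial representation of $G_1$, with the convention that the trivial representation of $G_n$ has partition $(n)$.
The dual of $\pi$ has the same partition.
If $\sum_j\pi_j=n$, then $\pi$ is called \emph{unipotent}, and we identify it with its partition.
The unipotent representations are the constituents of the permutation representation on complete flags, and they can be realized over $\mathbb{R}$ \cite{Steinberg}.

Let $r\leqslant n$, and let $\lambda$ be an irreducible representation of $G_r$.
Write $\lambda\prec\pi$ if
\[
\pi_1\geqslant\lambda_1\geqslant\pi_2\geqslant\lambda_2\geqslant\cdots
\]
and the partitions belonging to the other cuspidal representations agree.
This implies that $\pi_1\geqslant n-r$.
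When $r=n-1$ we also write $\lambda\nearrow\pi$.
Let $S_{r,n}$ be the set of $r\times n$ matrices of rank $r$, and let $G_n$ act by right translation on
\[
I_n(\lambda)=\{\xi\colon S_{r,n}\to V_\lambda\ :\ \xi(gB)=g\xi(B)\ \text{for all}\ g\in G_r\}.
\]
The space of functions on $S_{r,n}$ is $\bigoplus_\lambda V_\lambda^*\otimes I_n(\lambda)$.
The \emph{Pieri rule} states that
\begin{equation}\label{pieri}
I_n(\lambda)\cong\bigoplus_{\pi\succ\lambda}V_\pi.
\end{equation}
If $\pi$ has at most $\ell$ rows and $X_j=2^{\pi_j+\ell-j}$, then the \emph{degree formula} reads
\begin{equation}\label{degree}
d_\pi=C\,\frac{\prod_{i=1}^n(2^i-1)\prod_{i<j\leqslant\ell}(X_i-X_j)}{\prod_{j=1}^\ell\prod_{i=1}^{\pi_j+\ell-j}(2^i-1)},
\end{equation}
where $C$ depends only on $\ell$ and the other partitions.

For a subgroup $K$, let $E(K)$ denote averaging over $K$.
Define
\[
N_v=\{1+uv^\tp: v^\tp u=0\}\quad(v\ne0),\qquad N=N_{e_1}^\tp,\qquad \Theta_n=\sum_{v\ne0}E(N_v).
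\]
We embed $G_{n-1}$ in $G_n$ as $1\oplus G_{n-1}$, so that $G_{n-1}N$ is the stabilizer of $e_1$.
By \eqref{pieri} and Frobenius reciprocity,
\begin{equation}\label{branching}
V_\pi^N\cong\bigoplus_{\mu\nearrow\pi}V_\mu.
\end{equation}
On functions on $S_{r,n}$, let $R=\sum_{v\ne0}R_v$, where $R_v$ is the orthogonal projection given by
\[
(R_vf)(B)=\begin{cases}2^{-r}\sum_{u\in\F^r}f(B+uv^\tp)&\text{if}\ v\notin\row B,\\ 0&\text{otherwise}.\end{cases}
\]
The first half of the next lemma amounts to the known character value at a transvection; cf.~\cite{Hildebrand}.

\begin{Lemma}\label{content}
The central element $\Theta_n$ acts on $V_\pi$ as the scalar
\[
\theta(\pi)=\sum_j2^{1-j}(2^{\pi_j}-1).
\]
The operator $R$ acts on $V_\pi\subset I_n(\lambda)$ as $\theta(\pi)-\theta(\lambda)$.
\end{Lemma}

\begin{proof}
Every matrix is conjugate to its transpose, so $E(N_v)$ and $E(N)$ have the same trace.
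By \eqref{branching} and \eqref{degree}, the scalar is
\[
(2^n-1)\sum_{\mu\nearrow\pi}\frac{d_\mu}{d_\pi}=2^{1-\ell}\sum_{i=1}^\ell(X_i-1)s_i,\qquad s_i=\prod_{j\ne i}\frac{X_i-2X_j}{X_i-X_j}.
\]
Examining $\prod_j(z-2X_j)/(z-X_j)=1-\sum_is_iX_i/(z-X_i)$ at $0$ and at $\infty$ gives $\sum_is_i=2^\ell-1$ and $\sum_is_iX_i=\sum_iX_i$.
This proves the first assertion.
Next, $B(1+uv^\tp)=B+(Bu)v^\tp$.
If $v\notin\row B$, then $Bu$ is uniformly distributed in $\F^r$ for $u\in v^\perp$.
If $v=B^\tp v'$, then $BN_v=N_{v'}B$.
Hence $\Theta_n=R+\theta(\lambda)$ on $I_n(\lambda)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Here the input is an $m\times n$ matrix, with $m$ arbitrary.
The \emph{planted distribution} is obtained by choosing $v\in\F^n\setminus\{0\}$ uniformly, and then $M$ uniformly subject to $Mv=0$.

\begin{Proposition}\label{planted}
Fix $\alpha<1/\gamma$.
For an algorithm with at most $\alpha n$ queries, the acceptance probabilities under the uniform and the planted distributions differ by $e^{-\Omega(n)}$.
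\end{Proposition}

We deduce this from Claims~\ref{height}--\ref{transport}.
Expand the state of the algorithm as $\sum_Y(-1)^{\operatorname{tr}Y^\tp M}\Psi(Y)$.
By Parseval's identity, a run on a uniform input is described by the unit vector $\Psi$ in $\ell^2(\F^{m\times n})$ tensored with the workspace.
Controlled by $\ket{x,y}$, a query acts on the first factor as the translation $T$ by $yx^\tp$.
All other operations act on the workspace alone.

A \emph{cell} is the set of matrices with a given column space and a given row space, of dimension $s$ say.
It has the form $\{Y_1gY_2:g\in G_s\}$.
A function has \emph{type} $\lambda$ if it is supported on rank $s$ and, on each cell, is a combination of matrix coefficients of the irreducible representation $\lambda$ of $G_s$.
Let $h$ be the operator that acts on type $\lambda$ as $s+\lambda_1$.

To estimate $h$, we take a second Fourier transform.
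View the restriction of $f$ to a cell as a function of $A=g^{-1}$, extend it by zero to $\F^{s\times s}$, and let $\hat f(Z)$ be its unitary Fourier transform.
Let $\mathsf m_f$ be the measure on $\mathbb Z$ obtained by placing mass $|\hat f(Z)|^2$ at $s+\corank Z$, for all cells and all $Z$.
Neither the types nor $\mathsf m_f$ depend on the choice of $Y_1$ and $Y_2$.

\begin{Claim}\label{height}
We have $\mathsf m_f=\sum_\lambda\|f_\lambda\|^2\mathsf m_\lambda$, where $f_\lambda$ is the component of type $\lambda$, and $\mathsf m_\lambda$ is a probability measure.
The largest point of its support is $s+\lambda_1$, and $\int2^j\,\mathsf m_\lambda(\mathrm dj)>2^{s+\lambda_1-1}$.
\end{Claim}

\begin{proof}
The first assertion follows from Schur's lemma for $G_s\times G_s$.
A character of corank $\kappa$ is a function of $BA$ for some $B\in S_{s-\kappa,s}$.
By \eqref{pieri}, its restriction to $G_s$ involves only types with $\lambda_1\geqslant\kappa$.
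Thus $\mathsf m_\lambda$ has no mass beyond $s+\lambda_1$.
Now $2^{\corank Z}=2^{-s}\sum_{u,v}(-1)^{u^\tp Zv}$, and for $v\ne0$ the invertible matrices of the form $A+uv^\tp$ make up the coset $AN_v$.
Hence the mean of $2^{\corank Z}$ is $1+\theta(\lambda)/2>2^{\lambda_1-1}$.
This also shows that $s+\lambda_1$ has positive mass.
\end{proof}

\begin{Claim}\label{speed}
For $0<\vartheta\leqslant1/2$, we have
\[
\int e^{\vartheta j}\,\mathsf m_{Tf}(\mathrm dj)\leqslant\big(1+\gamma\vartheta+4\vartheta^2\big)\int e^{\vartheta j}\,\mathsf m_f(\mathrm dj).
\]
Moreover, $T$ maps the spectral subspace $\{h\leqslant j\}$ into $\{h\leqslant j+2\}$.
\end{Claim}

\begin{proof}
We may assume that $x,y\ne0$.
We will extend $T$ to a unitary involution of a larger Hilbert space, on which $\mathsf m_f$ is the spectral measure at $f$ of a sum $C+H$ of self-adjoint operators such that
\begin{equation}\label{dilation}
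[C,T]=[C,H]=0,\qquad 0\leqslant H\leqslant2,\qquad THT-H\leqslant\gamma.
\end{equation}
This suffices, because
\[
Te^{\vartheta H}T\leqslant1+\vartheta THT+4\vartheta^2\leqslant\big(1+\gamma\vartheta+4\vartheta^2\big)e^{\vartheta H},
\]
and because $T$ preserves $\{C\leqslant j\}$.

Fix the spaces $\col Y+\langle y\rangle$ and $\row Y+\langle x\rangle$, of dimensions $p$ and $p'$.
This defines a $T$-invariant union of cells, and we treat these unions separately.
In bases starting with $y$ and $x$, the union consists of the $p\times p'$ matrices whose rows $2,\dots,p$ are independent and whose columns $2,\dots,p'$ are independent, and $T$ adds $e_1e_1^\tp$.
In particular, $|p-p'|\leqslant1$.

Suppose that $p'=p+1$.
Then $Y=A^{-1}(a\,|\,I)$, the vector $a$ determines the cell, and $T(a,A)=(a+Ae_1,A)$.
Allow $A$ to be singular.
Let $Z'$ consist of the last $p-1$ columns of the frequency $Z$.
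Then $T$ commutes with functions of $Z'$, and we take $C=2p-1-\rank Z'$ and $H=1+\rank Z'-\rank Z\in\{0,1\}$.
The case $p=p'+1$ follows by transposition.

Suppose that $p=p'$.
Give an invertible $Y$ the coordinates $(\beta,a,b,A')$, where
\[
Y^{-1}=\begin{pmatrix}\beta&a^\tp\\ b&A'\end{pmatrix}.
\]
The other matrices are $Y=(a\,|\,I)^\tp A'^{-1}(b\,|\,I)$ with $A'\in G_{p-1}$.
Here $(a,b)$ determines the cell, and we use the coordinates $(*,a,b,A')$.
Block inversion shows that
\[
T(\beta,a,b,A')=\big(\bar\beta,a,b,A'+ba^\tp\big),
\]
where $\beta\mapsto\bar\beta$ exchanges $*$ and $1$ and fixes $0$.
Allow $A'$ to be arbitrary, and take the Fourier transform in $A'$.
For a fixed frequency $Z'$, the operator $T$ is the exchange followed by multiplication by $(-1)^{b^\tp Z'a}$.
Set $C=p-1+\corank Z'$, so that $H=0$ for $\beta=*$.
For $\beta\in\F$ the full frequency is
\[
Z=\begin{pmatrix}\zeta&\hat a^\tp\\ \hat b&Z'\end{pmatrix}.
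\]
In all three sectors, $T$ preserves each of the conditions $\hat a\in\row Z'$ and $\hat b\in\col Z'$ on the frequencies of $a$ and $b$.
If one or both fail, then $H$ equals $1$ or $0$, respectively, for $\beta\in\F$, and \eqref{dilation} is clear.
If both hold, then $H=2$ for one value $\zeta_0=\zeta_0(\hat a,\hat b,Z')$ of $\zeta$, and $H=1$ for the other.
Let $\Sigma$ be the involution $(-1)^{\zeta_0}$, and let $\Sigma'$ be its conjugate by $(-1)^{b^\tp Z'a}$.
With $\beta$ ordered as $*,1,0$, we have
\[
H=\frac12\begin{pmatrix}0&0&0\\0&3&\Sigma\\0&\Sigma&3\end{pmatrix},\qquad
THT-H=\frac12\begin{pmatrix}3&0&\Sigma'\\0&-3&-\Sigma\\ \Sigma'&-\Sigma&0\end{pmatrix}.
\]
Conjugation by $\operatorname{diag}(\Sigma',\Sigma,1)$ replaces $\Sigma$ and $\Sigma'$ by $1$ in the second matrix.
Its eigenvalues are therefore $0$ and $\pm\sqrt{11}/2$.
\end{proof}

For a planted vector $v$, the frequencies are the cosets $K$ of $\{uv^\tp:u\in\F^m\}$.
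A run on the planted distribution is thus described by a function of the pair $(v,K)$, on which $T$ again acts by translation.
We compare the two runs by means of
\[
(\mathsf Sf)(v,K)=(2^n-1)^{-1/2}\sum_{Y\in K,\ v\notin\row Y}f(Y).
\]

\begin{Claim}\label{transport}
The operator $\mathsf S^*\mathsf S$ commutes with $h$, and $\mathsf S^*\mathsf S\geqslant1-2^{h-n}$.
If $f\in\{h\leqslant j\}$, then $\|\mathsf STf-T\mathsf Sf\|\leqslant5\cdot2^{(j-n)/2}\|f\|$.
\end{Claim}

\begin{proof}
If $Y$ occurs in the sum, then the matrices that occur are the $Y+uv^\tp$ with $u\in\col Y$.
They share their column space $U$ and the space $W=\row Y+\langle v\rangle$.
Identify the matrices with column space $U$ with $S_{s,n}$.
Then $\mathsf S^*\mathsf S=2^sR/(2^n-1)$.
On type $\lambda$, Lemma~\ref{content} gives $R\geqslant2^{n-s}-2^{\lambda_1}$, because $\pi_1\geqslant n-s$ whenever $\pi\succ\lambda$.
This proves the first sentence.

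Define $\mathsf E$ like $\mathsf S$, with the additional condition $v\in\row(Y+yx^\tp)$.
Then $\mathsf S-T\mathsf ST=\mathsf E-T\mathsf ET$.
The additional condition implies that $x\in W\setminus\row Y$.
For all such $Y$, the matrix $Y+yx^\tp$ has column space $U+\langle y\rangle$.
The condition says that its rank exceeds the rank of its restriction to $v^\perp$, and this restriction depends only on $K$.
Hence, for each $(v,K)$, the condition holds either for all $Y$ with $x\in W\setminus\row Y$ or for none.

Let $f_W$ be the restriction of $f$ to the cells with $\row Y\oplus\langle x\rangle=W$, and let $R_W$ be the operator $R$ with the ambient space $\F^n$ replaced by $W$.
As $\dim W=s+1$, Lemma~\ref{content} gives $R_W\leqslant2^{\lambda_1}$ on type $\lambda$.
Therefore
\[
(2^n-1)\|\mathsf Ef\|^2\leqslant\sum_W2^{\dim W-1}\langle f_W,R_Wf_W\rangle\leqslant\big\langle f,2^hf\big\rangle.
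\]
Apply this to $f$ and to $Tf\in\{h\leqslant j+2\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{planted}]
Choose $\vartheta\in(0,1/2]$ and $\tau<1$ with $\alpha(\gamma+4\vartheta)<\tau$.
In this proof, \emph{small} means $e^{-\Omega(n)}$.
Defer all measurements to the end, and let $U_i$ denote the $i$th query followed by the next unitary, for $i=1,\dots,t$.
Let $\Phi_0$ be the initial state, which is supported at $Y=0$.
The initial state of the planted run is then $\mathsf S\Phi_0$.
Write
\[
U_i\Phi_{i-1}=\Phi_i+\Xi_i,\qquad\Phi_i\in\{h\leqslant\tau n\},\quad\Xi_i\in\{h>\tau n\}.
\]
Claims~\ref{height} and~\ref{speed} give $\|\Xi_i\|^2\leqslant2e^{-\vartheta\tau n}e^{i\vartheta(\gamma+4\vartheta)}$, which is small.
Hence the final state of the uniform run is within a small distance of $\Phi_t$.
By Claim~\ref{transport}, there is a small $\delta$ such that
\[
\|\mathsf S\Phi_i+\mathsf S\Xi_i-U_i\mathsf S\Phi_{i-1}\|\leqslant\delta,\qquad\mathsf S\Phi_i\perp\mathsf S\Xi_i.
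\]
By induction,
\[
\|\mathsf S\Phi_t\|^2+\sum_i\|\mathsf S\Xi_i\|^2\leqslant(1+t\delta)^2.
\]
Since $\|\mathsf S\Phi_t\|^2\geqslant(1-2^{(\tau-1)n})\|\Phi_t\|^2$, all the $\mathsf S\Xi_i$ are small.
Thus the final state of the planted run is within a small distance of $\mathsf S\Phi_t$.
Finally, for every projection $\Pi$ on the workspace,
\[
\|\Pi\mathsf S\Phi_t\|^2=\|\mathsf S\Pi\Phi_t\|^2\geqslant\big(1-2^{(\tau-1)n}\big)\|\Pi\Phi_t\|^2.
\]
Apply this to both acceptance and rejection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,$(i)$]
Choose a uniform $j$-dimensional subspace, then a uniform $n\times n$ matrix vanishing on it, and let $a_j$ be the acceptance probability.
Given the subspace, the input is a uniform $n\times(n-j)$ matrix, so Proposition~\ref{planted} gives $a_{j+1}-a_j\to0$ for fixed $j$.
Pass to any subsequence along which $p_k-a_0$ tends to a limit $\delta_k$ for every $k$.
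Then $\sum_kP_j(k)\delta_k=0$, where the probability distribution $P_j$ is the limit law of the corank.
We have $P_j(j)=\prod_{i>j}(1-2^{-i})$, which exceeds $0.57$ for $j\geqslant1$.
It follows that $\sup_{k\geqslant1}|\delta_k|=0$, and then $\delta_0=0$ because $P_0(0)>0$.
\end{proof}

\begin{Remark}
The planted distribution is supported on singular matrices, and gives each of them at least its uniform probability.
So a test for invertibility with error $\varepsilon$ distinguishes the two distributions with advantage at least $(1-2\varepsilon)/4$.
A classical algorithm sees no difference until $v$ lies in the span of its queries, and hence needs $n-O(1)$ of them.
\end{Remark}

\section{Further background on matrices of a given rank}\label{sec:background}

From now on, all representations denoted by Greek letters are unipotent and real.
Let $\mathcal H_{n,k}$ be the space of functions on the $n\times n$ matrices of corank $k$, and put $r=n-k$.
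Inner products on $\mathcal H_{n,k}$ and on $I_n(\lambda)$ are defined by averaging.
The pair $(g,g')\in G_n\times G_n$ sends $\phi(M)$ to $\phi(g^\tp Mg')$.
We now write $T$ for multiplication by $(-1)^{M_{11}}$, which commutes with $G_{n-1}N\times G_{n-1}N$.
Fix isometric embeddings for the summands in \eqref{pieri} and \eqref{branching}.

Let $\lambda$ be a partition of $r$.
Since $g$ is conjugate to $g^\tp$ and the character is real, there is an orthogonal map $\iota$ of $V_\lambda$, unique up to sign, with $\iota g=(g^\tp)^{-1}\iota$.
The form $b_\lambda(\xi,\eta)=\sqrt{d_\lambda}\,\langle\iota\xi,\eta\rangle$ satisfies $b_\lambda(g\xi,\eta)=b_\lambda(\xi,g^\tp\eta)$.
By Schur's lemma, its restriction to $V_\lambda^N$ has the form
\begin{equation}\label{def w}
\bigg(\frac{2^r-1}{2^{r-1}}\bigg)^{1/2}\bigoplus_{\nu\nearrow\lambda}w(\nu,\lambda)\,b_\nu
\end{equation}
for some real numbers $w(\nu,\lambda)$.

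\begin{Lemma}\label{weights}
Suppose that $\lambda$ is obtained from $\nu$ by adding a box in row $i$, and let $z_j=2^{\nu_j+1-j}$ for all $j\geqslant1$.
Then
\begin{equation}\label{w}
w(\nu,\lambda)^2=\frac12\prod_{j\ne i}\frac{z_i-z_j/2}{z_i-z_j}.
\end{equation}
The signs of the $b_\lambda$ can be chosen so that all the $w(\nu,\lambda)$ are positive.
\end{Lemma}

\begin{proof}
The groups $N_v$ with $v_1=1$ are the $N$-conjugates of $N^\tp$.
Those with $v_1=0$ lie in $G_{r-1}N$ and project onto the corresponding subgroups of $G_{r-1}$.
Thus $\Theta_r=\Theta_{r-1}+2^{r-1}E(N)E(N^\tp)$ on $V_\lambda^N$.
For a unit vector $\xi\in V_\nu$ we obtain
\[
\|E(N)\iota\xi\|^2=\big\langle\xi,E(N^\tp)\xi\big\rangle=2^{1-r}(\theta(\lambda)-\theta(\nu))=2^{1-r}z_i.
\]
Hence $w(\nu,\lambda)^2=z_id_\lambda/((2^r-1)d_\nu)$.
Substituting \eqref{degree} and letting $\ell\to\infty$ gives \eqref{w}.

Let $U$ be the upper triangular group.
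The averages over the $r-1$ diagonal copies of $G_2$ preserve $V_\lambda^U$ and generate the action of the Hecke algebra, which is absolutely irreducible.
They are self-adjoint for both $b_\lambda$ and the inner product.
So $b_\lambda$ is a multiple of the inner product on $V_\lambda^U$.
The space $V_\lambda^U$ contains the corresponding space for every $\nu\nearrow\lambda$, so the multiple is non-zero by \eqref{def w} and induction.
If we make all these multiples positive, then the $w(\nu,\lambda)$ are positive.
\end{proof}

We adopt these signs.
For $\xi,\eta\in I_n(\lambda)$, define
\[
F_\lambda(\xi\otimes\eta)\big(A^\tp B\big)=b_\lambda(\xi(A),\eta(B)),\qquad A,B\in S_{r,n}.
\]
By Schur orthogonality, the $F_\lambda$ are equivariant isometries into $\mathcal H_{n,k}$ with orthogonal ranges.
A dimension count shows that these ranges, together with their analogues for the non-unipotent representations of $G_r$, fill $\mathcal H_{n,k}$.
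Hence the multiplicity space $\mathcal M_k(\pi)$ of $V_\pi\otimes V_\pi$ in $\mathcal H_{n,k}$ has an orthonormal basis
\[
\ket{\pi,\lambda},\qquad\lambda\prec\pi,\quad|\lambda|=n-k.
\]

Let $\mu$ be a partition of $n-1$.
Consider the $N\times N$-fixed functions of type $V_\mu\otimes V_\mu$.
Applying $T$, and then discarding the components $V_\pi\otimes V_{\pi'}$ with $\pi\ne\pi'$, induces a contraction $T_\mu$ of $\bigoplus_{\mu\nearrow\pi}\mathcal M_k(\pi)$.
To describe it, fix $\lambda$ and set
\begin{align*}
\mathcal X&=\{x_\pi:\mu\nearrow\pi,\ \lambda\prec\pi\},&x_\pi&=\theta(\pi)-\theta(\mu),\\
\mathcal Y&=\{y_\nu:\nu\nearrow\lambda,\ \nu\prec\mu\},&y_\nu&=\theta(\lambda)-\theta(\nu).
\end{align*}
We also include $0$ in $\mathcal Y$ if $\lambda\prec\mu$.

\begin{Proposition}\label{formula}
Let $k<n$.
Then $|\mathcal X|=|\mathcal Y|$, and the matrix
\begin{equation}\label{u}
u(x,y)=\prod_{y'\in\mathcal Y\setminus\{y\}}\frac{x-y'}{y-y'}\prod_{x'\in\mathcal X\setminus\{x\}}\frac{y-x'}{x-x'},\qquad x\in\mathcal X,\ y\in\mathcal Y,
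\end{equation}
is doubly stochastic.
We have $T_\mu=1-2J_\mu^*J_\mu$, where $J_\mu$ takes values in $\mathcal M_k(\mu)$ and
\[
J_\mu\ket{\pi,\lambda}=\sum_{\nu\nearrow\lambda,\ \nu\prec\mu}w(\nu,\lambda)\,u(x_\pi,y_\nu)\,\ket{\mu,\nu}.
\]
\end{Proposition}

\begin{proof}
Let $p$ be the proportion of $B\in S_{r,n}$ with $Be_1\ne0$.
The proportion of matrices of rank $r$ with $M_{11}=1$ is $\rho=p^22^{r-1}/(2^r-1)$.
Each of them is uniquely of the form $g^\tp(1\oplus M')g'$ with $g,g'\in N$.
So $T=1-2J^*J$ on the $N\times N$-fixed functions, where $(J\phi)(M')=\sqrt\rho\,\phi(1\oplus M')$ and $JJ^*=1$.

An element $\xi\in I_n(\lambda)^N$ is determined by the functions $\sqrt p\,\xi(1\oplus B')$ and $\sqrt{1-p}\,\xi(0\,|\,B'')$, and the first takes its values in $V_\lambda^N$.
This gives an isometry of $G_{n-1}$-modules
\[
I_n(\lambda)^N\cong\bigoplus_{\nu\nearrow\lambda}I_{n-1}(\nu)\oplus I_{n-1}(\lambda),
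\]
where the last summand is absent if $k=0$.
The multiplicity space of $V_\mu$ therefore has an orthonormal basis indexed by $\mathcal Y$.
By \eqref{pieri} it has another one, indexed by $\mathcal X$.
Let $O$ be the orthogonal transition matrix.
Evaluating $F_\lambda$ at $1\oplus M'$ and using \eqref{def w}, we get the stated formula for $J_\mu$ with $u(x,y)=O(x,y)^2$.

It remains to compute $O(x,y)^2$.
Write $R=R'+R''$, where $R'$ and $R''$ collect the $R_v$ with $v_1=0$ and $v_1=1$, respectively.
On each summand above, $R'$ is the operator $R$ for $n-1$ columns.
Let $\mathsf X$ and $\mathsf Y$ be diagonal in the two bases, with eigenvalues $\mathcal X$ and $\mathcal Y$.
Lemma~\ref{content} shows that $R=\mathsf X+\theta(\mu)-\theta(\lambda)$ and $R'=\mathsf Y+\theta(\mu)-\theta(\lambda)$.
Moreover, $R''=2^{n-1}E(N)R_{e_1}E(N)$, and the range of $R_{e_1}$ is the multiplicity-free module $I_{n-1}(\lambda)$.
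Hence $\mathsf X=\mathsf Y+\sigma\sigma^\tp$ for some vector $\sigma$.

The rest is the standard computation for a perturbation of rank one.
Let $P$ and $Q$ be the characteristic polynomials of $\mathsf X$ and $\mathsf Y$.
Then $P(z)/Q(z)=1-\sum_y\sigma_y^2/(z-y)$, so that $\sigma_y^2=-P(y)/Q'(y)$, and
\[
\big((z-\mathsf X)^{-1}\big)_{yy}=\frac1{z-y}+\frac{\sigma_y^2\,Q(z)}{(z-y)^2P(z)}.
\]
If no $\sigma_y$ vanishes, the residue at $z=x$ is \eqref{u}.
The general case follows by continuity, since both spectra are simple.
\end{proof}

For $k=0$ we have $\lambda=\pi$, and nothing is discarded.
We then write $\ket\pi$ for $\ket{\pi,\pi}$, and $T_\mu$ is the reflection along the unit vector $\sum_\pi w(\mu,\pi)\ket\pi$.

A \emph{label algorithm} acts on $\bigoplus_\pi\mathcal M_k(\pi)\otimes\mathcal A$, where $\mathcal A$ is a workspace, and starts from $\ket{(n),(n-k)}$.
Its instructions do not depend on $k$.
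It may apply to $\mathcal A$ any unitary or measurement that depends on $\pi$.
It may also perform a \emph{round}, in which a register of $\mathcal A$ holds some $\mu\nearrow\pi$ and controls an application of $T_\mu$.
Any norm lost in a round counts as rejection.

\begin{Lemma}\label{simulation}
For every label algorithm with at most $t$ rounds, there is an algorithm with at most $t$ queries which, for every $k$, has the same acceptance probability on each matrix of corank~$k$.
\end{Lemma}

\begin{proof}
Represent an $\mathcal A$-valued function $\phi$ on matrices by the state
\[
|G_n|^{-1}\sum_{g,g'\in G_n}\ket{g,g'}\otimes\phi\big(g^\tp Mg'\big).
\]
If $M$ has corank $k$, then the norm of this state is the norm of $\phi$ in $\mathcal H_{n,k}\otimes\mathcal A$.
A constant function can be prepared without queries.
The operator $T$ costs one query, with $y=ge_1$ and $x=g'e_1$.
The action of $G_n\times G_n$ on $\phi$ is a translation of the first register.
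So, without queries, we can apply any unitary or measurement whose entries lie in the group algebra.
In particular, we can read the type $(\pi,\pi')$ and apply any unitary to $V_\pi\otimes V_{\pi'}$.

Fix unit vectors $v_\pi\in V_\pi\otimes V_\pi$, and keep the state in $\bigoplus_\pi v_\pi\otimes\mathcal M_k(\pi)\otimes\mathcal A$.
To perform a round, rotate $v_\pi$ to the image of $v_\mu$ under \eqref{branching}, apply $T$, reject if the two types differ, and undo the rotation.
\end{proof}

\section{Singular inputs}\label{sec:singular}

Set $\Gamma=\lceil\sqrt n\,\rceil$.
A quantity is \emph{negligible} if it is $e^{-\Omega(\sqrt n)}$, uniformly in $k$ and the partitions involved.

\begin{Assumption}\label{phases}
The label algorithm has $O(n)$ rounds, divided into two phases.
Every round of the first phase has $\mu_1\geqslant0.9n$, and every round of the second has $\mu_2-\mu_3\geqslant2\Gamma$.
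Between the phases, $\pi$ satisfies both inequalities.
The algorithm rejects when one of these conditions fails, and it accepts only if $\pi_1=\pi_2$.
\end{Assumption}

\begin{Proposition}\label{soundness}
Under Assumption~$\ref{phases}$, the acceptance probability is at most $1/3+o(1)$, uniformly in $k\geqslant1$.
\end{Proposition}

If $k>n/2$, then $\mathcal M_k(\pi)=0$ whenever $\pi_1=\pi_2$.
We therefore assume that $1\leqslant k\leqslant n/2$.
The proof finds an almost invariant subspace that carries two thirds of the state and contains no accepting vector.

Let $\pi^\flat$ denote $\pi$ without its first two rows.
Let $\mathcal N(\pi)$ have the formal orthonormal basis
\[
\ket{\pi,\lambda},\qquad\lambda=\big(\pi_1-k+i,\ \pi_2-i,\ \pi^\flat\big),\qquad\max\{0,k-\pi_1+\pi_2\}\leqslant i\leqslant k.
\]
We call $i$ the \emph{index}, and call such $\lambda$ \emph{admissible} for $\pi$.
Thus we require $\pi_1\geqslant\lambda_1\geqslant\pi_2\geqslant\lambda_2$, but not $\lambda_2\geqslant\pi_3$.
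The basis vectors with $\lambda_2\geqslant\pi_3$ are identified with those of $\mathcal M_k(\pi)$.
Put
\[
z(\lambda)=(z_1,z_2)=\big(2^{\lambda_1},2^{\lambda_2-1}\big),\qquad D(\lambda)=z_1-z_2,\qquad s(\lambda)=z_1+z_2.
\]
Define $\tilde J_\mu\colon\bigoplus_{\mu\nearrow\pi}\mathcal N(\pi)\to\mathcal N(\mu)$ by specifying the coefficient of $\ket{\mu,\nu}$ in the image of $\ket{\pi,\lambda}$.
If $\pi/\mu$ and $\lambda/\nu$ are the same box below the second row, it is $w(\mu^\flat,\pi^\flat)/2$.
If they are boxes in rows $j,l\in\{1,2\}$, it is
\begin{equation}\label{model}
\frac12\sqrt{\frac{D(\lambda)}{D(\nu)}}\,\tilde u_{jl},\qquad
\tilde u_{jl}=\frac{(x_j-y_{l'})(y_l-x_{j'})}{(x_j-x_{j'})(y_l-y_{l'})},
\end{equation}
where $x=z(\mu)$, $y=z(\lambda)/2$, $j'=3-j$, and $l'=3-l$.
All other coefficients are zero.

We record what happens at the ends of the range of indices.
In \eqref{model} we always have
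\begin{equation}\label{interlace}
x_1\geqslant y_1\geqslant x_2\geqslant y_2.
\end{equation}
If the three inequalities are strict, then both values of $j$ and both values of $l$ give admissible pairs.
Otherwise exactly one is an equality.
According as it is the first, second, or third, the only admissible choice is $(j,l)=(1,1)$, $(1,2)$, or $(2,2)$, and $\tilde u$ is the permutation matrix with $\tilde u_{jl}=1$.
In particular, $\tilde u_{jl}=0$ when just one of $j$ and $l$ is admissible.

\begin{Claim}\label{approximation}
If $\mu_1\geqslant0.9n$, then $J_\mu$ and $J_\mu^*$ preserve the span of the vectors of index $0$ up to a negligible error.
If $\mu_2-\mu_3\geqslant2\Gamma$, then $J_\mu-\tilde J_\mu$ and $J_\mu^*-\tilde J_\mu^*$ are negligible on the vectors of index at most $3\Gamma/2$.
\end{Claim}

\begin{proof}
For a given $\mu$, only polynomially many entries are involved, so we may argue entry by entry.
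If $\lambda$ contains a box outside $\mu$, then both $\pi/\mu$ and $\lambda/\nu$ are this box, and $u=1$.

For the first assertion, the remaining case is that $\lambda$ and $\mu$ agree below the first row.
Then $\mathcal X$ and $\mathcal Y$ each contain one element of size at least $2^{0.4n}$, which belongs to the first row, and their other elements are at most $2^{0.1n}$.
In \eqref{u}, evaluated at the two large elements, each small $y'$ contributes the factor $x/y$ and each small $x'$ the factor $y/x$, up to negligible relative errors.
These factors cancel.
So this entry of $u$ is $1$ up to a negligible error, and the other entries in its row and column are negligible.

For the second assertion, the remaining case is $\lambda^\flat=\mu^\flat$.
Now $\mathcal X$ and $\mathcal Y$ consist of the admissible $x_j$ and $y_l$, together with equally many numbers that are smaller by a factor $2^{-\Omega(\Gamma)}$.
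The same cancellation shows that $u(x_j,y_l)-\tilde u_{jl}$ is negligible.
As $\tilde u$ is doubly stochastic, the other entries of these rows and columns are negligible.
Finally, by \eqref{w}, $w(\nu,\lambda)^2$ is negligibly close to $D(\lambda)/(4D(\nu))$ for a box in the first two rows, and to $w(\nu^\flat,\lambda^\flat)^2/4$ for a lower box.
\end{proof}

Let $d=\max\{k-7,0\}$.
Let $\mathcal Z(\pi)\subset\mathcal N(\pi)$ consist of the vectors with coordinates $\sqrt{D(\lambda)}\,F(s(\lambda))$, where $F$ is a polynomial of degree at most $d$.
Let $\mathcal W(\pi)$ be its orthogonal complement.

\begin{Claim}\label{invariance}
The operator $\tilde T_\mu=1-2\tilde J_\mu^*\tilde J_\mu$ preserves $\bigoplus_{\mu\nearrow\pi}\mathcal W(\pi)$.
\end{Claim}

\begin{proof}
Since $\tilde T_\mu$ is self-adjoint, it suffices to show that $\tilde J_\mu$ and $\tilde J_\mu^*$ respect the spaces $\mathcal Z$.
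This is clear when $\pi/\mu$ lies below the second row.
Suppose that it lies in row $j\leqslant2$.
By \eqref{model}, the image of $\sqrt D\,F$ has coordinates
\[
\frac{\sqrt D}{2(x_j-x_{j'})}\cdot\frac{P(a,b)-P(b,a)}{a-b},
\]
where
\begin{alignat*}{3}
(a,b)&=z(\lambda)/2,&\qquad P(a,b)&=(x_j-b)(a-x_{j'})F(a+2b)&\qquad&\text{for}\ \tilde J_\mu^*,\\
(a,b)&=z(\nu),&P(a,b)&=(2x_j-b)(a-x_{j'})F(2a+b)&&\text{for}\ \tilde J_\mu.
\end{alignat*}
Inadmissible terms contribute zero, by the discussion after \eqref{interlace}.
The one term not covered there is $l=2$ in the second line with $\nu_1=\nu_2$, and it vanishes because then $a/2=b=x_2$.
The product $ab$ does not depend on the index, so $P$ may be replaced by a polynomial of degree at most $d+1$.
The divided difference is then symmetric and of degree at most $d$.
It is therefore a polynomial of degree at most $d$ in $a+b$.
\end{proof}

\begin{Claim}\label{overlap}
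The following hold.
\begin{enumerate}
\item[$(i)$] If $\pi_1=\pi_2$, then $\mathcal W(\pi)=0$.
\item[$(ii)$] The coordinate of index $i$ of a unit vector in $\mathcal W(\pi)$ is $O(2^{-i/2})$, with an absolute constant.
\item[$(iii)$] If $\pi_1-\pi_2\geqslant k$, then the basis vector of index $0$ has squared distance at most $1/3$ from $\mathcal W(\pi)$.
\end{enumerate}
\end{Claim}

\begin{proof}
In $(i)$, the space $\mathcal N(\pi)$ is one-dimensional.
Write $\ket i$, $D_i$, and $s_i$ for the data of index $i$.
Increasing $i$ by one doubles $z_1$ and halves $z_2$.
Hence $D_{i+1}\geqslant2D_i$, and the positive differences $s_{i+1}-s_i$ at least double at each step.
If $k\leqslant7$, then $(ii)$ is trivial, and the squared distance in $(iii)$ is $D_0/\sum_iD_i\leqslant1/3$.

Let $k>7$.
If the smallest index is at least $7$, then $\mathcal W(\pi)=0$.
Otherwise let $L_7,\dots,L_k$ be the Lagrange polynomials for the $d+1$ nodes $s_7,\dots,s_k$.
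Then $\mathcal W(\pi)$ has the basis
\[
\ket a-\sum_{i=7}^k\sqrt{D_a/D_i}\,L_i(s_a)\ket i,
\]
where $a$ runs over the indices below $7$.
The numbers $t_i=s_i-s_a$ satisfy $t_{i+1}\geqslant2t_i$, so
\[
|L_i(s_a)|=\prod_{j\ne i}\frac{t_j}{|t_j-t_i|}\leqslant\prod_{j\geqslant1}\big(1-2^{-j}\big)^{-1}<4.
\]
This proves $(ii)$.
The squared distance in $(iii)$ is at most $16\sum_{i\geqslant7}2^{-i}=1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{soundness}]
Record all measurement outcomes in $\mathcal A$.
By Claim~\ref{approximation}, the state after the first phase has index $0$, up to a negligible error.
At that time $\pi_1-\pi_2\geqslant0.8n>k$.
By Claim~\ref{overlap}\,$(iii)$, the state is the sum of a vector $\phi\in\bigoplus_\pi\mathcal W(\pi)\otimes\mathcal A$ and a vector of squared norm at most $1/3+o(1)$.
By $(ii)$, we may truncate both to the indices $i\leqslant\Gamma$, so that they are vectors of the actual state space.

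Run the second phase on $\phi$ with $\tilde T_\mu$ in place of $T_\mu$.
By Claim~\ref{invariance}, this evolution stays in $\bigoplus_\pi\mathcal W(\pi)\otimes\mathcal A$.
By Claims~\ref{approximation} and~\ref{overlap}\,$(ii)$, its truncation follows each actual round up to a negligible error.
The actual steps are contractions, so these $O(n)$ errors only add up.
By Claim~\ref{overlap}\,$(i)$, the accepted part of $\phi$ is negligible.
The accepted part of the other vector has squared norm at most $1/3+o(1)$.
\end{proof}

\section{Description of the algorithm}\label{sec:algorithm}

It remains to construct a label algorithm that satisfies Assumption~\ref{phases} and, for $k=0$, reaches $\pi_1=\pi_2$ quickly.
In this section $k=0$.

Let $P_d$ be the law at time $d$ of the Markov chain on partitions that starts at the empty partition and has transition probabilities $w(\cdot,\cdot)^2$.
For $z=(b,d)$, set
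\[
\ket z=\sum_{|\sigma|=d}\sqrt{P_d(\sigma)}\,\ket{(n-b-d,\,b,\,\sigma)}.
\]
We call $n-2b-d$ the \emph{gap} of $z$.
Let
\[
\epsilon_1=(0,0),\quad\epsilon_2=(1,0),\quad\epsilon_3=(0,1),\qquad
\bar w=\Big(\frac1{\sqrt2},\frac12,\frac12\Big)^{\!\tp},\qquad\bar T=1-2\bar w\bar w^\tp.
\]

\begin{Claim}\label{move}
Consider the points $z$ for which the gap and $b-d$ are at least $3\Gamma$.
Up to a negligible error, one round implements the map
\[
\ket z\ket i\mapsto\sum_{j=1}^3\bar T_{ji}\ket{z-\epsilon_i+\epsilon_j}\ket j,\qquad i=1,2,3,
\]
where $d\geqslant1$ is required if $i=3$.
\end{Claim}

\begin{proof}
Controlled by $\pi$, replace $\ket1$ and $\ket2$ by the partition $\mu$ obtained by removing a box from the first and the second row, respectively.
Replace $\ket3$ by
\[
\sum_{\sigma\nearrow\pi^\flat}\sqrt{P_{d-1}(\sigma)/P_d(\pi^\flat)}\;w\big(\sigma,\pi^\flat\big)\,\ket{(\pi_1,\pi_2,\sigma)}.
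\]
These three workspace states are orthonormal.
If $z-\epsilon_i=(b',d')$, then $\ket z\ket i$ becomes
\[
\sum_{|\sigma|=d'}\sqrt{P_{d'}(\sigma)}\;f_i(\mu)\otimes\ket\mu,\qquad\mu=(n-1-b'-d',\,b',\,\sigma).
\]
Here $f_1(\mu)$ and $f_2(\mu)$ are the vectors $\ket\pi$ with a box added in the first and the second row, and $f_3(\mu)=\sum w(\sigma,\pi^\flat)\ket\pi$, summed over the lower boxes.
By \eqref{w}, the vector $\sum_\pi w(\mu,\pi)\ket\pi$ is negligibly close to $\sum_i\bar w_if_i(\mu)$.
Perform the round and undo the replacement.
\end{proof}

We call this map a \emph{move}, and the state of the second register its \emph{input}.
Moves with input $\ket1$ reduce the gap at the mean rate $3/2$.
To reach the rate $\gamma$ we use interference between neighbouring points.

\begin{Claim}\label{block}
For every $\delta>0$ there is a translation-invariant procedure, with a number of moves independent of $n$, that takes $\ket z$ to a measured state $\ket{z'}$, and whose mean displacement per move is within $\delta$ of $(5,1)/(2\sqrt{11})$.
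\end{Claim}

\begin{proof}
Every move uses a fresh second register.
First make $L$ moves with input $\ket2$.
The squared amplitudes of the position then form the law $P$ of a random walk with $L$ steps, in which $\epsilon_j-\epsilon_2$ has probability $\bar T_{j2}^2>0$.
A unitary on the workspace, controlled by the position, turns the state into $\sum_z\sqrt{P(z)}\ket z$.
By the local limit theorem, every fixed translation of $\mathbb Z^2$ has expectation tending to $1$ in this state as $L\to\infty$.

Let $\xi=(-3,5,1)/\sqrt{11}$, so that $\sum_i\bar w_i^2\xi_i=0$ and $\sum_i\bar w_i^2\xi_i^2=1$.
Define a unit vector $\psi$ by $\psi_i=\bar w_i(1-\xi_i)/\sqrt2$.
Then $(\bar T\psi)_i=-\bar w_i(1+\xi_i)/\sqrt2$.
Make $L^2$ moves with input $\psi$, and measure the position.

Let $S_i$ be the translation by $\epsilon_i$.
Each of these moves acts on the position through the operators $K_j=\sum_i\bar T_{ji}\psi_iS_jS_i^{-1}$, which satisfy $\sum_jK_j^*K_j=1$.
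They commute with translations, so the expectation of every translation stays constant.
If $\mathbf z$ is the position operator, then the mean displacement in one move is the expectation of $\sum_jK_j^*[\mathbf z,K_j]$.
This is a fixed linear combination of translations.
Its expectation is thus the same for all the $L^2$ moves, and as $L\to\infty$ it tends to
\[
\sum_{i,j}(\bar T\psi)_j\bar T_{ji}\psi_i(\epsilon_j-\epsilon_i)
=\sum_j\big((\bar T\psi)_j^2-\psi_j^2\big)\epsilon_j
=2\sum_j\bar w_j^2\xi_j\epsilon_j=\frac{(5,1)}{2\sqrt{11}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,$(ii)$]
The displacement $(5,1)/(2\sqrt{11})$ increases both $d$ and $b-d$, and it reduces the gap by $11/(2\sqrt{11})=\gamma$.
Fix a procedure as in Claim~\ref{block} under which $d$ and $b-d$ increase on average, and the gap decreases at a mean rate $\gamma'>1/\alpha$ per move.
The algorithm has four steps, of which Step~1 is the first phase.
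All the estimates below hold with probability $1-o(1)$.

\emph{Step 1.}
Let $b_0=\lfloor n^{0.9}\rfloor$.
For $b=0,\dots,b_0-1$, repeat the round with $\mu=(n-b-1,b)$, measuring $\pi$ each time, until $\pi=(n-b-1,b+1)$.
By \eqref{w}, we have $w(\mu,\pi)^2\geqslant1/8$ for all $\pi$ with $\mu\nearrow\pi$ when $n$ is large.
So each attempt succeeds with probability at least $1/16$, and we reach $\ket{(b_0,0)}$ in $O(n^{0.9})$ rounds.

\emph{Step 2.}
Make $\lfloor n^{0.7}\rfloor$ moves with input $\ket1$, and measure $z$.
Each move increases $b$ or $d$ with equal probability.
Afterwards $d\geqslant n^{0.7}/3$ and $b-d\geqslant b_0-n^{0.7}$.

\emph{Step 3.}
Repeat the fixed procedure until the gap is at most $n^{0.7}$.
The displacements are bounded, independent, and identically distributed.
By Hoeffding's inequality, the first $O(n)$ partial sums stay within $n^{0.6}$ of their means.
Hence Claim~\ref{move} applies throughout, $b-d$ stays above $b_0/2$, and the step takes at most $(1+o(1))n/\gamma'$ rounds.

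\emph{Step 4.}
Measure $\pi$.
While $g=\pi_1-\pi_2$ is positive, perform the round in which $\mu$ is $\pi$ with a box removed from the first row, and measure again.
Accept when $g=0$.
A round reduces $g$ unless the box returns to the first row.
As long as $\pi_2-\pi_3\geqslant2\Gamma$, \eqref{w} shows that it returns with probability
\[
\big(1-2w(\mu,\pi)^2\big)^2=\frac1{4(2^g-1)^2}+o(1)\leqslant\frac14+o(1).
\]
Initially $\pi_2-\pi_3\geqslant b_0/2$, and this difference changes by at most one per round.
So we accept within $O(n^{0.7})$ rounds.

We reject if the number of rounds would exceed $\alpha n$, or if a condition of Assumption~\ref{phases} fails.
For $k=0$ this has probability $o(1)$.
Proposition~\ref{soundness} covers $k\geqslant1$, and Lemma~\ref{simulation} converts the label algorithm into a query algorithm.
\end{proof}

\begin{Remark}
Theorem~\ref{main} counts queries only, and we make no claim about the cost of the other operations.
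The lower bound holds for every fixed error below $1/2$.
We have not determined the leading constant for errors $\varepsilon\leqslant1/4$, or over other fields.
\end{Remark}

\end{document}
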